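\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\AL}{\mathrm{AL}}
\newcommand{\AS}{\mathrm{AS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\covol}{covol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{An elementary count of arithmetic Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belolipetsky, Gelander, Lubotzky and Shalev proved that $\PSL_2(\BR)$ has $x^{(1/2\pi+o(1))x}$ conjugacy classes of arithmetic lattices of covolume at most $x$. We give a short proof which assumes only textbook facts about Fuchsian groups and quaternion algebras. The upper bound comes from a trace identity for two matrices and a count of the gluings of a polygon, and the lower bound from the Cauchy--Schwarz inequality. No use is made of Borel's volume formula, class numbers, the enumeration of number fields, characters of symmetric groups or congruence subgroup growth.
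\end{abstract}

\maketitle

\section{Introduction}

Let $H=\PSL_2(\BR)$, and define the covolume of a lattice $\Gamma<H$ to be the hyperbolic area of $\Gamma\backslash\BH^2$. Borel \cite{Bo} proved that the arithmetic lattices of covolume at most $x$ fall into a finite number $\AL_H(x)$ of conjugacy classes. The growth of this number was found by Belolipetsky, Gelander, Lubotzky and Shalev. The purpose of this paper is to give a simpler proof of their main theorem \cite[Theorem 1.3]{BGLS}, in the following two-sided form.

\begin{thm}\label{thm:main}
There are constants $0<r<s$ such that
$$(rx)^{x/2\pi}\le \AL_H(x)\le (sx)^{x/2\pi}$$
for all large $x$. In particular,
$$\lim_{x\to\infty}\frac{\log \AL_H(x)}{x\log x}=\frac1{2\pi}.$$
\end{thm}

Their count of surfaces is obtained at the same time.

\begin{cor}\label{cor:surfaces}
The number $\AS(g)$ of compact arithmetic Riemann surfaces of genus $g$ satisfies $\log \AS(g)=2g\log g+O(g)$.
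\end{cor}

The proof has three parts. For the upper bound we keep the plan of \cite{BGLS}: place all the lattices inside a small number of larger ones, and then count subgroups. Both steps are carried out differently. The first is the following.

\begin{thm}\label{thm:overgroups}
For $x\ge2$ there is a family of $x^{O(\log x)}$ lattices in $H$ such that every arithmetic lattice of covolume at most $x$ is conjugate to a subgroup of one of them.
\end{thm}

In \cite{BGLS} a sharper estimate is derived from Borel's classification of maximal lattices and his volume formula, an inequality of Chinburg and Friedman, a bound for class numbers, and the Ellenberg--Venkatesh count of number fields. We show instead that the lattice contains two matrices whose entries are polynomially bounded in $x$, and that two traces determine an overgroup up to few choices. The main point is that the field of definition has degree $O(\log x)$. We get this by taking the norm of one explicit algebraic integer.

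This part has several antecedents. Norms of trace parameters are used to classify two-generator arithmetic groups, see \cite{Ta3,GMMR}, and our auxiliary function is of the type used in the Schur--Siegel--Smyth trace problem \cite{Sm}. That short non-elementary pairs force a small degree is the content of the arithmetic Margulis lemma of Fr\k{a}czyk, Hurtado and Raimbault \cite{FHR}, which rests on Breuillard's height gap theorem. It has been applied to finiteness questions in \cite{FH,BCDT,CLM}; the last of these also counts groups by their traces, following \cite{BMR}. Lemma \ref{lem:degree} below is a direct proof of the case we need.

The second step does not involve arithmeticity.

\begin{thm}\label{thm:subgroups}
There is an absolute constant $c$ such that, for $x\ge2$, every lattice in $H$ has at most $(cx)^{x/2\pi}$ subgroups of covolume at most $x$.
\end{thm}

What matters here is that $c$ does not depend on the lattice. In \cite{BGLS} this uniformity, in a somewhat stronger form, is obtained by reworking the character estimates of Liebeck and Shalev \cite{LiSh}. We describe a subgroup by the way its fundamental polygon is glued. If the quotient has genus $g$, the description consists of $O(x)$ bits and a matching of $4g$ points. There are at most $(2g)^{2g}$ matchings, and $2g-2\le x/2\pi$ by Gauss--Bonnet, which accounts for the constant $1/2\pi$. The coding of a graph on a surface by a tree and a matching is classical \cite{WL}. Kahn and Markovic \cite{KM} used a spanning tree and $2g$ further edges in much the same way to count surface subgroups of a fixed hyperbolic $3$-manifold.

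The third part is the lower bound. In \cite{BGLS} it relies on asymptotics for subgroup growth, and on congruence subgroup growth to control conjugacy in $H$. A general polynomial bound for the number of conjugate subgroups has since been proved by McReynolds and Wen \cite{MW}, using Bruhat--Tits buildings. We count only those subgroups of a genus two surface group which contain two fixed elements. The Cauchy--Schwarz inequality supplies enough of them, and for these subgroups conjugacy is controlled by compactness.

None of the results discussed above is used in the proofs. Throughout, $x\ge 2$ and all implied constants are absolute.

\section{On pairs of short elements in a lattice}\label{sec:pair}

We use the following standard facts (see \cite{Bea} or \cite[Chapter 2]{Ka}). Fixed points and orbits are taken in $\BH^2\cup\partial\BH^2$.
\begin{enumerate}
\item[(F1)] Two non-trivial elements of $H$ commute if and only if they have the same fixed points.
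\item[(F2)] In a discrete subgroup of $H$, two elements with a common fixed point commute.
\item[(F3)] A lattice has no finite orbit, and its normalizer in $H$ is a lattice.
\end{enumerate}
We write $\tilde\Gamma$ for the preimage of $\Gamma<H$ in $\SL_2(\BR)$.

\begin{lem}\label{lem:pair}
Let $\Gamma$ be a lattice of covolume at most $x$. After conjugating $\Gamma$, we can find squares $a,b$ of elements of $\tilde\Gamma$ which have the same trace $t>2$, no common eigenvector, and entries bounded by $x^{O(1)}$.
\end{lem}

\begin{proof}
Let $\rho=O(\log x)$ be the radius of a disc of area $3x$. For every $p\in\BH^2$, the open $\rho$-disc about $p$ contains three distinct points $q,gq,hq$ of one $\Gamma$-orbit, since otherwise its area would be at most $2x$. Each of the non-trivial elements $g,h,hg^{-1}$ maps a point of the disc into the disc, and so moves $p$ by less than $2\rho$. They are not all involutions, because a product of two distinct half-turns is hyperbolic. Hence $\BH^2$ is covered by the open sets
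$$U_g=\{p: d(p,gp)<2\rho\},\qquad g\in\Gamma,\ g^2\ne1.$$

Suppose that $g$ and $h$ commute whenever $U_g$ meets $U_h$. By (F1) and the connectedness of $\BH^2$, all the $g$ with $U_g\neq\emptyset$ then have the same fixed points. These elements form a conjugation invariant set, so $\Gamma$ permutes their fixed points, contrary to (F3). Thus there are non-commuting $g,h\in\Gamma$, neither an involution, and a point in $U_g\cap U_h$. Conjugate so that this point is $i$. Since $\sum g_{jl}^2=2\cosh d(i,gi)$, the entries of $g$, and likewise of $h$, are bounded by $x^{O(1)}$.

One of $g$ and $[g,h]$ is hyperbolic. Indeed, in coordinates in which $g$ is the translation $z\mapsto z+\tau$ or the rotation matrix of angle $\phi$, the trace of $[g,h]$ is
$$2+\tau^2h_{21}^2\qquad\text{or}\qquad 2+\Big(\sum h_{jl}^2-2\Big)\sin^2\phi,$$
respectively. This exceeds $2$, because by (F2) $h$ moves the fixed point of $g$.

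Call the hyperbolic element $\gamma$. By (F1) some $f\in\{g,h\}$ does not commute with $\gamma$. So $f$ does not fix both fixed points of $\gamma$, and it does not interchange them, as it is not an involution. By (F1) and (F2), $\gamma$ and $f\gamma f^{-1}$ have no common fixed point. Lift to $\SL_2(\BR)$ and take $a=\gamma^2$ and $b=(f\gamma f^{-1})^2$.
\end{proof}

\section{Counting arithmetic overgroups}\label{sec:overgroups}

This section contains the proof of Theorem \ref{thm:overgroups}. Let $\Gamma$ be an arithmetic lattice of covolume at most $x$. Arithmeticity means the following \cite[Chapter 8]{MR}. There are a totally real number field $k\subset\BR$ and a quaternion $k$-algebra $A\subset \mathrm M_2(\BR)$, ramified at every embedding $\sigma\ne\mathrm{id}$ of $k$ in $\BR$, such that $\tilde\Gamma$ is commensurable with $\DD^1=\DD\cap\SL_2(\BR)$ for one, and hence every, order $\DD$ of $A$. Let $d=[k:\BQ]$, and let $\OO$ be the ring of integers of $k$.

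We begin with a well known observation (cf.\ \cite{Ta1} and \cite[\S8.3]{MR}).

\begin{lem}\label{lem:G}
The group $G=\tilde\Gamma\cap A$ is normal in $\tilde\Gamma$ and contains the square of every element of $\tilde\Gamma$. If $g\in G$, then $\tr g\in\OO$ and $|\sigma(\tr g)|\le2$ for all $\sigma\ne\mathrm{id}$.
\end{lem}

\begin{proof}
The group $G$ contains a normal subgroup of finite index in $\tilde\Gamma$. This subgroup is a lattice, so it spans $\mathrm M_2(\BR)$ over $\BR$, and hence $A$ over $k$. Thus every $g\in\tilde\Gamma$ normalizes $A$. By the Skolem--Noether theorem $g$ is a real multiple of some $\alpha\in A$, so $g^2=\alpha^2/\det\alpha\in A$. If $g\in G$, then a power of $g$ lies in an order, so the eigenvalues of $g$ are algebraic integers. Finally, $\sigma(\tr g)$ is the trace of a Hamilton quaternion of norm one.
\end{proof}

In particular the matrices $a,b$ of Lemma \ref{lem:pair} lie in $G$.

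\begin{lem}\label{lem:degree}
We have $d=O(\log x)$.
\end{lem}

\begin{proof}
Consider the following elements of $\OO$:
$$u=\det(a-b)=2-\tr(ab^{-1}),\qquad v=\det(a-b^{-1})=2-\tr(ab),\qquad w=t^2.$$
Their images under any $\sigma\ne\mathrm{id}$ are non-negative, and $b+b^{-1}=tI$ gives
\begin{equation}\label{eq:four}
u+v+w=4.
\end{equation}

We first arrange that
$$Q=u(u-1)\,v(v-1)\,w(w-1)$$
is non-zero. We have $w>4$. If $u=0$, then $a\xi=b\xi=\eta$ for some non-zero vectors $\xi,\eta$. These are independent, as $a$ and $b$ have no common eigenvector. But $a\eta=t\eta-\xi=b\eta$, so $a=b$, which is absurd. The same argument with $b^{-1}$ shows that $v\ne0$. Since $a^2-b^{\pm2}=t(a-b^{\pm1})$, replacing $(a,b)$ by $(a^2,b^2)$ multiplies $u$ and $v$ by $t^2>4$, and it preserves the conclusions of Lemma \ref{lem:pair}. So among the pairs $(a,b)$, $(a^2,b^2)$, $(a^4,b^4)$ at most one has $u=1$ and at most one has $v=1$. Passing to a remaining pair, we have $0<|Q|\le x^{O(1)}$.

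Now let $F(y)=y(y-1)e^{2-3y/2}$. This function vanishes at $0$ and at $+\infty$, and $F'(y)=-\frac12(3y-1)(y-2)e^{2-3y/2}$. Since $2<e$ and $e^3<81/4$,
$$\theta:=\max_{y\ge0}|F(y)|=\max\{|F(\tfrac13)|,F(2)\}=\max\{\tfrac29e^{3/2},\tfrac2e\}<1.$$
By \eqref{eq:four} the exponential factors cancel in $F(\sigma u)F(\sigma v)F(\sigma w)$, so this product equals $\sigma(Q)$. Hence $|\sigma(Q)|\le\theta^3$ for every $\sigma\ne\mathrm{id}$, and
$$1\le|N_{k/\BQ}(Q)|\le x^{O(1)}\,\theta^{3(d-1)}.$$
The lemma follows on taking logarithms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:overgroups}]
We first count the triples $(k,a,b)$. For $y=t$ and for $y=\tr(ab)$, the polynomial $\prod_\sigma(T-\sigma y)$ has degree $d=O(\log x)$ and integer coefficients bounded by $(1+|y|)3^{d-1}\le x^{O(1)}$. So there are $x^{O(\log x)}$ possibilities for the two real numbers $t$ and $\tr(ab)$. Moreover $k=\BQ(t)$, because $\sigma t\le2<t$ for $\sigma\ne\mathrm{id}$.

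Conjugate $\Gamma$ once more, so that $a=\mathrm{diag}(\lambda,\lambda^{-1})$ with $\lambda>1$. Then $b_{12}b_{21}\ne0$, and after a diagonal conjugation $b_{12}=\pm1$. The two traces and this sign determine $\lambda$, then $b_{11}$ and $b_{22}$, and then $b_{21}$. Thus only $x^{O(\log x)}$ triples $(k,a,b)$ occur in this normal form.

Fix one of them. The matrices $(e_1,\dots,e_4)=(I,a,b,ab)$ are visibly a basis of $\mathrm M_2(\BR)$. Put
$$L=\OO e_1+\dots+\OO e_4,\qquad \delta=\det\big(\tr(e_je_l)\big)\in\OO.$$
As the trace form is non-degenerate, $\delta\neq0$. Conjugation does not change traces, so $|\delta|\le x^{O(1)}$, while $|\sigma\delta|\le4!\cdot2^4$ for $\sigma\ne\mathrm{id}$. By Lemma \ref{lem:degree}, the additive group $\delta^{-1}L/L$ has order
$$M=|N_{k/\BQ}(\delta)|^4\le x^{O(1)}.$$

Let $\DD$ be the $\OO$-span of $G$, a subring of $A$. For $\xi\in\DD$ the four traces $\tr(\xi e_l)$ lie in $\OO$, so Cramer's rule gives
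$$L\subset\DD\subset\delta^{-1}L.$$
In particular $\DD$ is an order. Every subgroup of a group of order $M$ is generated by at most $\log_2M$ elements, so there are at most $M^{\log_2M}\le x^{O(\log x)}$ possibilities for $\DD$.

Finally, $\tilde\Gamma$ normalizes $G$, and therefore $\DD^1$. So $\Gamma$ lies in the normalizer of $\DD^1/\{\pm I\}$ in $H$, which is a lattice by (F3). These normalizers form the required family.
\end{proof}

\section{Uniform bounds for subgroups and gluings of polygons}\label{sec:subgroups}

We turn to Theorem \ref{thm:subgroups}. A \emph{gluing} of a polygon with $2m$ labelled sides is a partition of the sides into pairs. Identifying paired sides so that the orientation of the polygon extends across them gives a closed oriented surface, whose genus we call the genus of the gluing.

\begin{lem}\label{lem:gluing}
For $z\ge1$, a $2m$-gon has at most $9^mz^z$ gluings of genus at most $z/2$.
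\end{lem}

\begin{proof}
In a gluing of genus $g$, the boundary of the polygon becomes a connected graph with $m$ edges and, by Euler's formula, $m+1-2g$ vertices. It is a ribbon graph, that is, the half-edges at each vertex are cyclically ordered. The first side of the polygon marks one half-edge as the root. The rooted ribbon graph determines the gluing, since the sides are recovered in order by following its single boundary component from the root.

Choose a spanning tree and cut the other $2g$ edges at their midpoints. This leaves a plane tree with $m-2g$ edges and $4g$ loose ends. Walk around it from the root. Write an opening parenthesis on the first passage along an edge, a closing parenthesis on the second, and a star at each loose end. The result is a word of length $2m$ in three letters, which determines $g$ and the rooted plane tree with its loose ends. To recover the ribbon graph it remains to match the stars in pairs. By the inequality of arithmetic and geometric means, the number of matchings is
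$$1\cdot3\cdots(4g-1)\le(2g)^{2g}\le z^z,$$
where the first two terms are read as $1$ if $g=0$.
\end{proof}

For a lattice $\Lambda$, let $S_\Lambda$ be the closed surface obtained from $\Lambda\backslash\BH^2$ by filling in the cusps. Suppose it has genus $g_\Lambda$ and $p$ special points (cone points and cusps), of orders $2\le m_j\le\infty$. The Gauss--Bonnet formula states that
\begin{equation}\label{eq:GB}
\mu(\Lambda):=\frac{\covol(\Lambda)}{2\pi}=2g_\Lambda-2+\sum_{j=1}^p\Big(1-\frac1{m_j}\Big).
\end{equation}
The least positive value of the right hand side is $1/42$ (see \cite[\S10.4]{Bea}). Hence
\begin{equation}\label{eq:sides}
\ell:=2g_\Lambda+p\le2\mu(\Lambda)+4\le170\,\mu(\Lambda).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:subgroups}]
Choose a non-special base point in $S_\Lambda$, and cut along $2g_\Lambda$ standard loops and $p$ arcs leading to the special points. This gives a polygon with $2\ell$ sides, which lifts to a fundamental domain $P$ for $\Lambda$. Let $\lambda_jP$ be the neighbour of $P$ across its $j$th side. The elements $\lambda_j$ generate $\Lambda$.

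Put $y=x/2\pi$, and let $\Gamma<\Lambda$ have index $n$ and covolume at most $x$. Then $\mu(\Gamma)=n\mu(\Lambda)\le y$, so \eqref{eq:GB} and \eqref{eq:sides} give
\begin{equation}\label{eq:bounds}
n\le42y,\qquad \ell n\le170y,\qquad 2g_\Gamma\le y+2.
\end{equation}
The surface $S_\Gamma$ is tiled by $n$ copies of $P$, one for each coset $\Gamma\lambda$, and the tile across the $j$th side of $\Gamma\lambda$ is $\Gamma\lambda\lambda_j$. Suppose the tiles are numbered, starting with the trivial coset. If we know which tile lies across each side of each tile, then we know the action of $\Lambda$ on the tiles, and so we know $\Gamma$, the stabilizer of tile $1$.

We number the tiles as follows. Examine tiles $1,2,\dots$ in turn, and the sides of each in order. If the tile across the current side has no number yet, give it the next number and write $1$; otherwise write $0$. This produces a binary word of length $2\ell n$. Attaching each new tile along the side through which it was found produces a disc $D$ made of all $n$ tiles. The word determines $D$ together with its numbered tiling. The remaining adjacencies form a gluing of genus $g_\Gamma$ of the polygon $D$, which has at most $2\ell n$ sides.

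Thus $\Gamma$ is determined by the word and the gluing. By Lemma \ref{lem:gluing}, for given $n$ there are at most $4^{\ell n}9^{\ell n}(y+2)^{y+2}$ possibilities. By \eqref{eq:bounds} the total is at most
$$42y\cdot36^{170y}(y+2)^{y+2}\le(cx)^{y}$$
for an absolute constant $c$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{The upper bound}
Theorems \ref{thm:overgroups} and \ref{thm:subgroups} give
$$\AL_H(x)\le x^{O(\log x)}(cx)^{x/2\pi}\le(2cx)^{x/2\pi}$$
for large $x$. This is the upper bound in Theorem \ref{thm:main}, with $s=2c$.

\subsection{The lower bound}
Fix an arithmetic lattice
$$\Lambda=\langle a_1,b_1,a_2,b_2\mid[a_1,b_1]=[a_2,b_2]\rangle$$
which uniformizes a compact surface of genus two. An example is the group of the Bolza surface, which has index $48$ in the arithmetic triangle group $(2,3,8)$; see \cite{Ta2,KN}. Let $\mathcal F_n$ be the set of subgroups of index $n$ in $\Lambda$ which contain $b_1$ and $b_2$.

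\begin{prop}\label{prop:lower}
We have $|\mathcal F_n|\ge(n!)^2/n^3$. There is a constant $C$, independent of $n$, such that each $H$-conjugacy class contains at most $Cn$ members of $\mathcal F_n$.
\end{prop}

\begin{proof}
There are $((n-1)!)^2$ pairs $(\alpha,\beta)$ in the symmetric group $S_n$ such that $\alpha$ is an $n$-cycle and $\beta$ fixes $1$. Let $N(\omega)$ be the number of them with $[\alpha,\beta]=\omega$. Any two such pairs with the same commutator define a transitive action of $\Lambda$ on $\{1,\dots,n\}$, in which the stabilizer of $1$ belongs to $\mathcal F_n$. Two actions with the same stabilizer differ by a relabelling of $2,\dots,n$. So, by the Cauchy--Schwarz inequality,
$$|\mathcal F_n|\ge\frac1{(n-1)!}\sum_{\omega\in S_n}N(\omega)^2\ge\frac{((n-1)!)^4}{(n-1)!\,n!}=\frac{(n!)^2}{n^3}.$$

For the second assertion, write $H=\Lambda K$ with $K$ compact, and let
$$Y=\{h\in H: hb_1h^{-1},\,hb_2h^{-1}\in\Lambda\}.$$
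Then $Y=\Lambda(Y\cap K)$. For $h\in Y\cap K$, the element $hb_jh^{-1}$ lies in the finite set $\Lambda\cap Kb_jK^{-1}$. These two elements determine $h$, because $b_1$ and $b_2$ do not commute and so, by (F1), have trivial common centralizer. Hence $C=|Y\cap K|$ is finite.

Now fix $\Gamma\in\mathcal F_n$. If $h^{-1}\Gamma h\in\mathcal F_n$, then $hb_jh^{-1}\in\Gamma$ for $j=1,2$, so $h\in Y$. The group $h^{-1}\Gamma h$ depends only on the coset $\Gamma h$, and $Y$ is a union of at most $Cn$ such cosets.
\end{proof}

The members of $\mathcal F_n$ are arithmetic surface groups of genus $n+1$ and covolume $4\pi n$. Since $n!\ge(n/e)^n$ and $e<3$, the proposition gives
\begin{equation}\label{eq:lower}
\AL_H(4\pi n)\ge\AS(n+1)\ge\frac{(n!)^2}{Cn^4}\ge\Big(\frac n3\Big)^{2n+2}
\end{equation}
for large $n$. Take $n=\lfloor x/4\pi\rfloor$. Then $2n+2\ge x/2\pi$, and $n/3\ge x/40$ for large $x$. Hence $\AL_H(x)\ge(x/40)^{x/2\pi}$, and Theorem \ref{thm:main} is proved. \qed

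\begin{proof}[Proof of Corollary \ref{cor:surfaces}]
For large $g$, \eqref{eq:lower} and the upper bound give
$$\Big(\frac{g-1}3\Big)^{2g}\le\AS(g)\le\AL_H(4\pi g)\le(4\pi sg)^{2g}.$$
Now take logarithms.
\end{proof}

\begin{rem}
The values of $r$ and $s$ do not affect the limit in Theorem \ref{thm:main}, and ours are far from optimal. The two-sided bound in \cite[\S5]{BGLS} is stated with $r>6$, which we do not claim. That value arises there from applying the lower bound $(n!)^{\mu}$ for the number of subgroups of the $(2,3,7)$ triangle group in the form $n^{\mu n}$. With the factor $e^{-\mu n}$ from Stirling's formula restored, the argument gives any $r<21/(\pi e)\approx2.46$.
\end{rem}

\end{document}
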